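\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\bE}{\overline{\mathcal E}}
\newcommand{\bA}{\overline A}
\newcommand{\vt}{\vartheta}
\newcommand{\pair}[2]{\langle #1,\check{#2}\rangle}
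\newcommand{\SO}{\mathrm{SO}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\impl}{\mathrm{impl}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}

\title{The Weil restriction of $\overline{T^*(G/U)}$ via Demazure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gannon and Ginzburg proved that Demazure operators compute one irreducible component of an invariant Weil restriction $\Res^W Z$, and all of it if $Z$ is smooth over the Cartan subalgebra. For the singular variety $X=\overline{T^*(G/U)}$, with $[G,G]$ simply connected, they conjectured that both this component and the whole of $\Res^WX$ are the Whittaker cotangent bundle. We prove the assertion about the component for every reductive group with no direct factor $\SO_{2n+1}$. We show that the assertion about $\Res^WX$ holds if and only if $G$ has no simple direct factor of adjoint type. In types $G_2$, $F_4$, $E_8$ there is exactly one more component, an affine space of dimension $7$, $26$, $248$, respectively. The results extend to symplectic implosions of free $G$-varieties.
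\end{abstract}
\maketitle

\section{Main results}

\subsection{}\label{s:setup}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero. Fix a maximal torus $T$, a Borel subgroup $B=TU$, and the opposite maximal unipotent subgroup $\overline U$. Write $R\supseteq R_+$ for the roots and positive roots, and $W$ for the Weyl group. An invariant form on $\g$ lets us regard moment maps as taking values in $\g$ and $\ft$. Put
\[
S=\cO(\ft),\qquad \fc=\Spec S^W=\g\sslash G,\qquad \Delta=\prod_{\alpha\in R_+}\alpha .
\]

Let $Z$ be an affine $W$-scheme with an equivariant map to $\ft$. Its \emph{invariant Weil restriction} $\Res^WZ$, introduced by Knop \cite{Kn}, is the affine $\fc$-scheme whose points with values in a commutative $S^W$-algebra $\Gamma$ are the $W$-equivariant $S$-algebra homomorphisms
\begin{equation}\label{e:points}
\sigma:\ \cO(Z)\longrightarrow S\otimes_{S^W}\Gamma .
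\end{equation}
Suppose that $Z$ is an integral variety dominating $\ft$. Its \emph{Demazure envelope} $E(Z)$ is obtained from $\cO(Z)$ by adjoining the fractions $f/\Delta$ for all anti-invariant $f\in\cO(Z)$. The main theorem of Gannon and Ginzburg \cite[Theorem 1.1.4 and \S3.2]{GG} includes the following statements.
\begin{enumerate}
\item[(GG1)] The natural map identifies $\Spec E(Z)^W$ with an irreducible component $\Res^W_\circ Z$ of $\Res^WZ$. The ideal of this component consists of the functions killed by a power of $\Delta^2$.
\item[(GG2)] If $Z\to\ft$ is smooth, then $\Res^WZ=\Res^W_\circ Z$, and this scheme is smooth over $\fc$.
\end{enumerate}
Thus Demazure operators give the whole coordinate ring exactly when $\Res^WZ$ is integral. We decide when this happens for the main singular example of \cite{GG}, and we carry the conclusion of (GG2) over to a class of singular varieties.

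\subsection{The Whittaker cotangent bundle}
Let $X=\overline{T^*(G/U)}$ be the affinization of $T^*(G/U)$, with the Gelfand--Graev action of $W$ \cite{GR,GK}. Let $T^\psi\cong G\times\fc$ be the twisted cotangent bundle of $G/\overline U$ attached to a nondegenerate character $\psi$. Ginzburg and Kazhdan \cite{GK} constructed a $W$-equivariant birational morphism $\varpi:T^\psi\times_\fc\ft\to X$, recalled in Section \ref{s:eigen}. It corresponds to a morphism
\[
\iota:\ T^\psi\longrightarrow\Res^WX .
\]
For $[G,G]$ simply connected, \cite[Conjecture 1.4.2]{GG} predicts that $\Res^WX\cong T^\psi$ and that $E(X)\cong\cO(G\times\ft)$. The two predictions are presented there as equivalent. It turns out that the second is always true and the first is not.

By an \emph{adjoint factor} of $G$ we mean a direct factor which is a simple group of adjoint type. Examples are $\SO_{2n+1}$, $n\ge1$. If $R$ is irreducible, $\vt$ denotes the dominant short root (all roots count as short in the simply laced case), and $V_\vt$ the simple module of highest weight $\vt$. All our constructions commute with products of groups, so the following theorem determines $E(X)$ for every $G$.

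\begin{Theorem}\label{t:env}
{\sf (i)} If $G$ has no direct factor $\SO_{2n+1}$, then $\varpi^*$ identifies $E(X)$ with $\cO(G\times\ft)$. Hence $\iota$ is an isomorphism of $T^\psi$ onto $\Res^W_\circ X$.

{\sf (ii)} If $G=\SO(V)$ with $\dim V=2n+1$, and $\g$ is identified with $\wedge^2V$, then $\Res^W_\circ X$ is $G$-equivariantly isomorphic to the reduced variety
\[
\cB_n=\big\{(x,u)\in\g\times V\ :\ (x^ju,x^ju)=\delta_{j,n-1}\ \text{ for }0\le j<n,\quad u\wedge x^{\wedge n}=0\big\}.
\]
The action of $G$ on $\cB_n$ is not free, so $E(X)\ne\cO(G\times\ft)$.
\end{Theorem}

In case (i), \cite[Corollary 1.1.5]{GG} now presents $T^\psi$ as an affine blow-up of $X\sslash W$:
\[
\cO(T^\psi)\cong\cO(T^*(G/U))^W\Big[\frac f\Delta\Big]_{f\in\cO(T^*(G/U))^{\mathrm{sign}}}.
\]
Our second theorem describes the whole Weil restriction, as a scheme.

\begin{Theorem}\label{t:res}
{\sf (i)} If $G$ has no adjoint factor, then $\iota:T^\psi\to\Res^WX$ is an isomorphism.

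{\sf (ii)} If $G$ is simple of adjoint type and is not $\SO_{2n+1}$, there is a $G$-equivariant isomorphism
\[
\Res^WX\ \cong\ T^\psi\ \sqcup\ V_\vt .
\]
The first piece is embedded by $\iota$. The second is the scheme-theoretic fiber over $0$ of the map $\Res^WX\to\g$ induced by the moment map.
\end{Theorem}

\begin{Corollary}\label{c:class}
For any connected reductive group $G$ the following are equivalent:
{\rm(a)} $\iota$ is an isomorphism; {\rm(b)} $\Res^WX$ is integral; {\rm(c)} $\Res^WX$ is irreducible; {\rm(d)} $G$ has no adjoint factor.

In particular, if $[G,G]$ is simply connected, then $\Res^WX\cong T^\psi$ if and only if $R$ has no component of type $G_2$, $F_4$ or $E_8$.
\end{Corollary}

The extra component appears when there is no nonzero minuscule weight. The scheme of $G$-fixed points of $X$ is then isomorphic to the whole fiber $\ft\times_\fc\{0\}$, and it gives the origin of $V_\vt$. For $G=\SO_{2n+1}$ we determine $\Res^W_\circ X$ and the fiber over $0\in\g$, which suffices for Corollary \ref{c:class}, but we do not describe the rest of $\Res^WX$.

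\begin{Remark}
The closest earlier result is \cite[Theorem 1.4.3]{GG}, which says that $\iota$ induces a bijection on equivariant maps over $\g$ from affine $G$-schemes that are flat over $\g$. By (GG1) and Theorem \ref{t:env}(i), $\iota$ is bijective on $\Gamma$-points for every torsion-free $S^W$-algebra $\Gamma$. Corollary \ref{c:class} says exactly when this last condition can be dropped.
\end{Remark}

\begin{Remark}
Bielawski and Foscolo \cite{BF} study $\Res^WZ$ under the name of transverse equivariant Hilbert scheme, and show that it can be reducible for a quadric cone. For hypertoric $Z$, Webster \cite{We} compares it with Coulomb branches by means of nil-Hecke algebras. He gives a sufficient condition involving minuscule coweights, and three counterexamples, two of them due to K.~F.~Chan. The variety $X$ is $\mathbb Q$-factorial with terminal symplectic singularities \cite{Ga}. So Theorem \ref{t:res}(ii) shows that these properties cannot replace smoothness in (GG2), and do not even force $\Res^WZ$ to be connected.
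\end{Remark}

\subsection{Implosions and the universal centralizer}
Let $M$ be an affine $G$-variety such that $M\to M\sslash G$ is a principal $G$-bundle, and let $\mu_M:M\to\g$ be an equivariant map. Let $\Sigma\subset\g$ be the Kostant slice, and put
\[
M_\impl=(M\times_\g X)/G,\qquad M_\psi=M\times_\g\Sigma .
\]
If $\mu_M$ is a moment map, these are the symplectic implosion (cf.\ \cite{DKS}) and the Whittaker reduction of $M$. The scheme $M_\impl$ inherits from $X$ a $W$-action and a map to $\ft$.

\begin{Corollary}\label{c:impl}
If $G$ has no adjoint factor, then $\Res^W(M_\impl)\cong M_\psi$. In particular, this scheme is smooth over $\fc$ if $\mu_M$ is smooth. If $G$ is as in Theorem \ref{t:res}{\rm(ii)}, then
\[
\Res^W(M_\impl)\cong M_\psi\ \sqcup\ \big(\mu_M^{-1}(0)\times V_\vt\big)/G .
\]
\end{Corollary}

This covers both examples treated in \cite{GG}. For $M=T^*G$ one has $M_\impl=X$. For $M=T^\psi$ one has $M_\impl=T^*T$, the scheme $M_\psi$ is the universal centralizer $J$, and $\mu_M$ takes only regular values. We thus recover, at the level of schemes, Knop's isomorphism $J\cong\Res^W(T^*T)$ for groups with no direct factor $\SO_{2n+1}$ \cite[Theorem 7.8]{Kn}. Our proofs do not use that isomorphism.

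\subsection{Outline}
Section \ref{S:functions} studies generators of $\cO(X)$, which are eigenvectors of the moment map, and their products. Theorem \ref{t:env} is proved in Section \ref{S:env}. Theorem \ref{t:res} and the two corollaries are proved in Section \ref{S:res}. All objects are defined over $\mathbb Q$, so results quoted over $\mathbb C$ hold over $k$.

\section{Functions on $T^*(G/U)$}\label{S:functions}

\subsection{Demazure operators and roots}\label{s:dem}
Let $\Lambda$ be the character lattice of $T$, equipped with a $W$-invariant Euclidean norm, and let $Q\subseteq\Lambda$ be the root lattice. The stabilizer $W_\mu$ of $\mu\in\Lambda$ is the Weyl group of $R_\mu=\{\alpha\in R:\pair\mu\alpha=0\}$. Put
\[
\pi_\mu=\prod_{\pair\mu\alpha>0}\alpha,\qquad
\varepsilon_\mu=\prod_{\pair\mu\alpha>0}\alpha^{\pair\mu\alpha},\qquad
d(\mu)=\tfrac12\deg\varepsilon_\mu,\qquad
\Delta_\mu=\prod_{\alpha\in R_\mu\cap R_+}\alpha .
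\]
The first two products run over all of $R$. We have $\Delta=\pm\Delta_\mu\pi_\mu$, and $d(\mu)=\pair\mu\rho$ for dominant $\mu$. Call $\mu$ \emph{minuscule} if $|\pair\mu\alpha|\le1$ for all roots, that is, if $\varepsilon_\mu=\pi_\mu$. The only minuscule element of $Q$ is $0$. If $R$ is irreducible and $\beta$ is a short root, then $\pair\beta\alpha\le1$ for $\alpha\ne\beta$, so $\varepsilon_\beta=\beta\pi_\beta$.

On $W_\mu$-invariant functions we use the Demazure operator
\begin{equation}\label{e:partial}
\partial_\mu(a)=\sum_{w\in W/W_\mu}w\Big(\frac a{\pi_\mu}\Big)=\pm\frac1{|W_\mu|\,\Delta}\sum_{w\in W}\operatorname{sign}(w)\,w(\Delta_\mu a).
\end{equation}
By \cite{BGG,De}, $S^{W_\mu}$ is a free $S^W$-module of rank $|W/W_\mu|$, and $(a,b)\mapsto\partial_\mu(ab)$ is a perfect $S^W$-valued pairing on it. We write $\{b_i\}$, $\{b^i\}$ for homogeneous dual bases, with $b_1=1$. Then $\deg b_i+\deg b^i=\deg\pi_\mu$. Both bases have the same degrees, so the average of the $\deg b_i$ is $\frac12\deg\pi_\mu$. For any $S^W$-algebra $\Gamma$ we extend $\partial_\mu$ to a $\Gamma$-linear map $S^{W_\mu}\otimes_{S^W}\Gamma\to\Gamma$. It satisfies
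\begin{equation}\label{e:expand}
a=\sum_i b^i\,\partial_\mu(b_ia)=\sum_i b_i\,\partial_\mu(b^ia).
\end{equation}
Let $C_\mu=S/S^{W_\mu}_+S$, an algebra of dimension $|W_\mu|$, and let $C=C_0$ be the coinvariant algebra of $W$. Since the pairing is perfect and $\partial_\mu(\pi_\mu)=|W/W_\mu|$,
\begin{equation}\label{e:socle}
C^{W_\mu}\text{ vanishes in degrees }>\deg\pi_\mu,\text{ and its socle is the line spanned by }\pi_\mu .
\end{equation}

\begin{Lemma}\label{l:roots}
\begin{enumerate}
\item If $G$ has no adjoint factor, the minuscule elements of $\Lambda$ span $\ft^*$.
\item Let $\g$ be simple and not of type $B_n$, $n\ge1$. Then the short roots lying outside any given proper subspace of $\ft^*$ span $\ft^*$, and $\vt$ is a sum of two positive short roots.
\item If $\g$ is simple and $\mu,\nu\in\Lambda$ are nonzero, then $\pi_\mu\pi_\nu=0$ in $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
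(1) Let $R'$ be an irreducible component of $R$, with root lattice $Q'$, and let $p:\Lambda\to Q'\otimes\mathbb Q$ be the equivariant projection. If $p(\Lambda)=Q'$, then $\Lambda=Q'\oplus\Ker p$ and $G$ has an adjoint factor. So $p(\mu)\notin Q'$ for some $\mu$. A shortest element of $\mu+Q$ is minuscule and has nonzero projection, so the span of its $W$-orbit contains $R'$. The characters of $G$ are minuscule as well.

(2) In an irreducible root system, consider the span of the roots outside a proper subspace $H$. It is stable under $s_\alpha$ both for $\alpha\in H$ and for $\alpha\notin H$, so it is the whole space. Under our hypothesis the short roots form an irreducible simply laced root system of full rank $\ge2$, with highest root $\vt$. Both claims follow.

(3) By the argument in (2), some root is orthogonal to neither $\mu$ nor $\nu$. For a generic integral combination $\eta$ of $\mu$ and $\nu$, the polynomial $\pi_\mu\pi_\nu$ is therefore $W_\eta$-invariant of degree $>\deg\pi_\eta$. Apply \eqref{e:socle}.
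\end{proof}

\subsection{Eigenvectors}\label{s:eigen}
Let $(e,2\check\rho,e_-)$ be the principal $\mathfrak{sl}_2$-triple in which $e$, a sum of simple root vectors, corresponds to $\psi$. Then $\Sigma=e+\Ker\operatorname{ad}(e_-)\cong\fc$. By Kostant \cite{Ko3} there is a unique morphism $\mathsf n:\ft\to\overline U$ such that $\kappa(t):=\Ad(\mathsf n(t))(e+t)$ lies in $\Sigma$, and $\kappa$ is $W$-invariant. Write $T^*(G/U)=G\times^U\fb$ and $T^\psi\times_\fc\ft=G\times\ft$. In these terms
\[
\varpi(g,t)=[\,g\,\mathsf n(t),\ e+t\,].
\]
We use $\varpi^*$ to regard $A=\cO(X)$ as a subalgebra of $\cO(G)\otimes S$. The Gelfand--Graev action is the restriction of the action of $W$ on the factor $S$, and it combines with the right $T$-action to an action of $W\ltimes T$; see \cite[\S1.3]{GK} and \cite[\S1.4]{GG}. (One passes from groups with simply connected derived group to all $G$ by taking invariants of a finite central subgroup.) The moment map is
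\[
x=\Ad(g)\kappa(t)\in\g\otimes A^W .
\]

For a product $G\times G'$, a homomorphism \eqref{e:points} on $A\otimes A'$ maps $A$ to $W'$-invariants and $A'$ to $W$-invariants. Hence $\Res^WX$ is compatible with products. So is $E(X)$, by its definition.

The $T$-action gives a decomposition $A=\bigoplus_{\mu\in\Lambda}A_\mu$ with $wA_\mu=A_{w\mu}$. Here $A_\mu=H^0(\widetilde\g,\cL_\mu)$, where $\widetilde\g=G\times^B\fb$ and $\cL_\mu$ is pulled back from $G/B$. We normalize so that $H^0(G/B,\cL_\lambda)=V_\lambda^*$ for dominant $\lambda$. It is standard that
\begin{equation}\label{e:A0}
A_0=S\otimes_{S^W}\cO(\g).
\end{equation}
We also need the following theorem of Broer \cite{Br}: for dominant $\lambda$,
\begin{equation}\label{e:broer}
H^{>0}(\widetilde\g,\cL_\lambda)=0,\qquad A_\lambda=A_0\cdot H^0(G/B,\cL_\lambda).
\end{equation}
Broer works with $G\times^B\mathfrak u$. The version above follows because $\cO(\fb)$ has a $B$-stable filtration, finite in each degree, with associated graded $S\otimes\cO(\mathfrak u)$. See also \cite[Lemma 3.6.2]{GR}, by which $A$ is finitely generated.

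For dominant $\lambda$ fix a highest weight vector $v^+\in V_\lambda$, and let $v_\lambda\in V_\lambda\otimes A_\lambda$ be the map $[g,y]\mapsto gv^+$. Thus
\[
v_\lambda(g,t)=g\,p_\lambda(t),\qquad p_\lambda(t)=\mathsf n(t)v^+ .
\]
For generic $t$, the vector $p_\lambda(t)$ is the unique eigenvector of $\kappa(t)$ with eigenvalue $\lambda(t)$ and highest component $v^+$. Hence $v_\lambda$ is $W_\lambda$-invariant. For $\mu=w\lambda$ we may therefore put $V_\mu=V_\lambda$ and $v_\mu=w(v_\lambda)\in V_\mu\otimes A_\mu$. Then $xv_\mu=\mu\, v_\mu$, and by \eqref{e:broer} the coordinates of $v_\mu$ generate $A_\mu$ over $A_0$. Weight spaces will be denoted by $V[\nu]$.

We grade every $G$-module by giving $V[\nu]$ degree $\pair\nu\rho\in\frac12\mathbb Z$, and give $\ft^*\subset S$ degree $1$. Uniqueness of $\mathsf n$ gives $\mathsf n(st)=\Ad(\check\rho(s))^{-1}\mathsf n(t)$. Hence $\kappa\in\g\otimes S$ and $p_\lambda\in V_\lambda\otimes S$ are homogeneous of degrees $1$ and $d(\lambda)$. Grade $\cO(G)$ by giving the matrix coefficient $\langle\xi,gv\rangle$ the degree of $v$. Then $A$ is a graded subalgebra of $\cO(G)\otimes S$, and the coordinates of $x$ have degree $1$. The lowest degree in $A_\mu$ is $d(\mu)$, and the coordinates of $v_\mu$ span that component.

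\begin{Lemma}\label{l:pairing}
Let $\lambda$ be dominant and identify $V_{-\lambda}$ with $V_\lambda^*$. Up to a nonzero constant, the element $\partial_\lambda(v_\lambda\otimes v_{-\lambda})\in\End(V_\lambda)\otimes A_0$ is the identity if $\lambda$ is minuscule, and is the action of $x$ if $\lambda=\vt$.
\end{Lemma}

\begin{proof}
The function $P=\langle v_{-\lambda},v_\lambda\rangle$ is $G$-invariant, so it lies in $S$. It has degree $2d(\lambda)$. It is nonzero, being generically the pairing of a left and a right eigenvector for a simple eigenvalue.

The map $\varphi:\fb\to V_\lambda^*$, $y\mapsto v_{-\lambda}([1,y])$, is $U$-equivariant. For generic $t\in\ft$ the vector $\varphi(t)$ has eigenvalue $-\lambda(t)$ under $t$. So $\varphi(t)=P(t)v^-$, where $v^-$ is the lowest weight vector dual to $v^+$. For a positive root vector $e_\alpha$ we obtain
\[
\varphi(t+e_\alpha)=P(t)\exp\big(-e_\alpha/\alpha(t)\big)v^- .
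\]
This is polynomial in $t$, and $e_\alpha^{\pair\lambda\alpha}v^-\ne0$. Hence $\varepsilon_\lambda$ divides $P$, and by degrees $P=c\,\varepsilon_\lambda$ with $c\in k^\times$.

It follows that at a generic point $v_\mu\otimes v_{-\mu}=c\,\varepsilon_\mu\mathrm{pr}_\mu$ for all $\mu\in W\lambda$, where $\mathrm{pr}_\mu$ is the spectral projector of $x$ for the eigenvalue $\mu(t)$. Thus $\partial_\lambda(v_\lambda\otimes v_{-\lambda})=c\sum_{\mu\in W\lambda}(\varepsilon_\mu/\pi_\mu)\mathrm{pr}_\mu$. In the minuscule case $\varepsilon_\mu/\pi_\mu=1$ and $W\lambda$ is the set of all weights. For $\lambda=\vt$ we have $\varepsilon_\mu/\pi_\mu=\mu$, and $W\lambda$ is the set of nonzero weights.
\end{proof}

\subsection{The zero fiber of the moment map}
Put $\bA=A/\cO(\g)_+A=\bigoplus_\mu\bA_\mu$. Let $\cK_\mu$ be Kirillov's algebra \cite{Ki} of $G$-equivariant polynomial maps $K:\g\to\End V_\mu$. For $t\in\ft$, the operator $K(t)$ acts on the line $V_\mu[\mu]$ by a scalar $f_K(t)$. This defines a graded algebra map $\cK_\mu\to S^{W_\mu}$, and checking at a generic point gives
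\begin{equation}\label{e:K}
K(x)\,v_\mu=f_K\,v_\mu .
\end{equation}
For minuscule weights, the first assertion below goes back to Panyushev \cite{Pa}. The norm estimate in the proof is Kostant's \cite{Ko1}.

\begin{Proposition}\label{p:kirillov}
For every $\mu\in\Lambda$, the map $\cK_\mu\to S^{W_\mu}$ is surjective, and $\xi\otimes f\mapsto f\langle\xi,v_\mu\rangle$ induces an isomorphism $V_\mu^*\otimes C_\mu\cong\bA_\mu$.
\end{Proposition}

\begin{proof}
We may assume that $\mu=\lambda$ is dominant. By \eqref{e:broer}, the map $V_\lambda^*\otimes S\to\bA_\lambda$ is onto. Its kernel is a $G$-stable $S$-submodule, so it equals $V_\lambda^*\otimes\mathfrak a$ for an ideal $\mathfrak a$. The map $V_\lambda^*\otimes\cO(\g)_+\otimes S\to\cO(\g)_+A_\lambda$ is also onto. Tensoring it with $V_\lambda$, taking $G$-invariants and using \eqref{e:K}, we see that $\mathfrak a$ is generated by the $f_K$ with $K$ homogeneous of positive degree. In particular $\mathfrak a\subseteq S_+^{W_\lambda}S$.

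It suffices to prove that $\dim S/\mathfrak a\le|W_\lambda|$. Indeed, this gives $\mathfrak a=S^{W_\lambda}_+S$. By averaging, these $f_K$ then generate the augmentation ideal of $S^{W_\lambda}$, hence also the algebra $S^{W_\lambda}$.

The subvariety $\widetilde\g\subset G/B\times\g$ is the zero scheme of a regular section of the pullback of the tangent bundle of $G/B$. This section is linear along $\g$, so the differentials of the Koszul resolution vanish at $0\in\g$. Base change and the vanishing in \eqref{e:broer} give, $G$-equivariantly,
\[
A_\lambda\otimes^L_{\cO(\g)}k\cong\bigoplus_jR\Gamma(G/B,\Omega^j\otimes\cL_\lambda)[j],
\qquad\text{so}\qquad
\bA_\lambda\cong\bigoplus_jH^j(G/B,\Omega^j\otimes\cL_\lambda).
\]
The bundle $\bigoplus_j\Omega^j\otimes\cL_\lambda$ is filtered by the line bundles $\cL_{\lambda+\nu-\rho}$, where $\nu=\rho-\sum_{\alpha\in\Psi}\alpha$ and $\Psi\subseteq R_+$. These $\nu$ are the weights of the $\g$-module $V_\rho$, counted with multiplicity. By Bott's theorem, $V_\lambda^*$ occurs in the cohomology of $\cL_{\lambda+\nu-\rho}$ at most once, and only if $\|\lambda+\nu\|=\|\lambda+\rho\|$. Since $\|\nu\|\le\|\rho\|$ and $(\lambda,\nu)\le(\lambda,\rho)$, this forces $\nu\in W_\lambda\rho$. Such weights have multiplicity one. Hence the multiplicity $\dim S/\mathfrak a$ of $V_\lambda^*$ in $\bA_\lambda$ is at most $|W_\lambda|$.
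\end{proof}

\subsection{Products of eigenvectors}
For $\mu,\nu\in\Lambda$ let $\Phi=\{\alpha\in R:\pair\mu\alpha>0>\pair\nu\alpha\}$. Call the pair $(\mu,\nu)$ \emph{tight} if $\pair\mu\alpha=1$ and $\pair\nu\alpha=-1$ for all $\alpha\in\Phi$. This condition is symmetric and $W$-invariant.

Put $\lambda=\mu+\nu$. The group $W'=W_\mu\cap W_\nu$ is the stabilizer of $\mu$ in $W_\lambda$. The analogues of $\pi_\mu$ and $\partial_\mu$ for the root system $R_\lambda$ are
\[
\pi'=\prod_{\alpha\in\Phi\cap R_\lambda}\alpha,\qquad\partial'(a)=\sum_{w\in W_\lambda/W'}w(a/\pi').
\]

\begin{Lemma}\label{l:products}
If $(\mu,\nu)$ is not tight, then $\bA_\mu\bA_\nu=0$. If it is tight, then the coordinates of $\partial'(v_\mu\otimes v_\nu)$ span the same vector space as those of $v_\lambda$.
\end{Lemma}

\begin{proof}
We have
\[
\delta:=d(\mu)+d(\nu)-d(\lambda)=\sum_{\alpha\in\Phi}\min\big(\pair\mu\alpha,-\pair\nu\alpha\big)\ \ge\ |\Phi\cap R_\lambda|=\deg\pi',
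\]
with equality exactly for tight pairs. Under Proposition \ref{p:kirillov}, the coordinates of $v_\mu\otimes v_\nu$ map to the tensor product of $V_\lambda^*$ with the degree $\delta$ part of $C_\lambda^{W'}$. By \eqref{e:socle} for $R_\lambda$, that part is zero if $\delta>\deg\pi'$. This proves the first claim.

Since $A_\lambda$ is spanned over $S$ by $W_\lambda$-invariants, averaging shows that $A_\lambda^{W'}$ is spanned by them over $S^{W'}$. So $\partial'$ maps $A_\lambda^{W'}$ to $A_\lambda$. The element $\partial'(v_\mu\otimes v_\nu)$ is nonzero, because the vectors $v_{w\mu}$, $w\in W_\lambda/W'$, are generically linearly independent. For a tight pair its coordinates have degree $d(\lambda)$. They thus span a nonzero $G$-submodule of the simple module spanned by the coordinates of $v_\lambda$.
\end{proof}

\begin{Lemma}\label{l:tight}
Let $R$ be irreducible and let $\lambda\in Q$ be dominant. There is a tight pair of nonzero elements $\mu,\nu\in Q$ with sum $\lambda$ if and only if $\lambda\notin\{0,\vt\}$. In that case one can choose $\mu$ and $\nu$ shorter than $\lambda$.
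\end{Lemma}

\begin{proof}
Suppose such a pair exists. As $\mu$ is not minuscule, $\pair\mu\alpha\ge2$ for some $\alpha$. Tightness gives $\pair\nu\alpha\ge0$, so $\pair\lambda\alpha\ge2$. This excludes $\lambda=0$. If $\lambda=\vt$, it forces $\alpha=\vt$. Then $\pair\mu\vt\ge2$, and likewise $\pair\nu\vt\ge2$, contradicting $\pair\vt\vt=2$.

Conversely, let $\lambda\notin\{0,\vt\}$. Choose $\mu\in Q$ minimizing $\|\lambda-2\mu\|$, and put $\nu=\lambda-\mu$. Comparison with $\mu\pm\alpha$ shows that $|\pair{\nu-\mu}\alpha|\le2$ for all $\alpha$, so the pair is tight. If $\mu\in\{0,\lambda\}$, then $\pair\lambda\alpha\le2$ for all $\alpha$. Since $\lambda$ is not minuscule and $\check\vt$ is the highest coroot, we get $\pair\lambda\vt=2$ and $\lambda-2\vt=s_\vt\lambda$. Thus $\mu=\vt$ is another minimizer, and we use it instead. Now $\mu,\nu\ne0$, and $2\|\mu\|^2+2\|\nu\|^2=\|\lambda\|^2+\|\lambda-2\mu\|^2\le2\|\lambda\|^2$.
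\end{proof}

\section{The Demazure envelope}\label{S:env}

\subsection{Reduction to a Lie subalgebra}
Every anti-invariant in $\cO(G)\otimes S$ is divisible by $\Delta$, so $E=E(X)$ is a graded subalgebra of $\cO(G)\otimes S$. For a finite-dimensional $G$-module $V$ put
\[
\cE(V)=\{p\in V\otimes S:\ (g,t)\mapsto g\,p(t)\text{ has coordinates in }E\},\qquad\bE(V)=\{p(0):p\in\cE(V)\}.
\]
Then $\cE(V)$ is a graded $S$-submodule of $V\otimes S$, and $\bE(V)$ is a graded subspace of $V$. Both are functorial in $V$, and $\bE(V)\otimes\bE(V')\subseteq\bE(V\otimes V')$. It follows that $\fm=\bE(\g)$ is a graded Lie subalgebra of $\g$ which preserves every $\bE(V)$. Likewise, if $\gamma:V\otimes V^*\to\g$ is the transpose of the action map, then
\begin{equation}\label{e:gamma}
\gamma\big(\bE(V)\otimes\bE(V^*)\big)\subseteq\fm .
\end{equation}
Note that $\gamma$ is surjective if $\g$ acts faithfully on $V$.

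To prove Theorem \ref{t:env}(i) \emph{it suffices to show that $\fm=\g$}. Indeed, $\bE(V_\lambda)$ is then a submodule containing $p_\lambda(0)=v^+$, so it equals $V_\lambda$. The graded Nakayama lemma gives $\cE(V_\lambda)=V_\lambda\otimes S$, so $E$ contains all matrix coefficients.

\begin{Lemma}\label{l:span}
Let $\lambda$ be dominant, $V=V_\lambda$, and $u_i=\partial_\lambda(b_ip_\lambda)\in V\otimes S^W$. Then $u_i\in\cE(V)$. The vectors $u_i(0)$ form a basis of $V$ if $\lambda$ is minuscule, and a basis of $eV$ if $\lambda=\vt$.
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{e:partial}. Let $N=|W/W_\lambda|$. By \eqref{e:expand}, $w(p_\lambda)=\sum_iw(b^i)u_i$. The $N$ eigenvectors $w(p_\lambda)$ of $\kappa$ are independent over the fraction field of $S$, so the $u_i$ form another basis of their span. Thus $\omega=u_1\wedge\dots\wedge u_N\in\wedge^NV\otimes S$ is nonzero. It is homogeneous of degree $N\big(d(\lambda)-\frac12\deg\pi_\lambda\big)$.

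If $\lambda$ is minuscule, this degree is $0$, and $\wedge^NV$ is a line in degree $0$. Hence $\omega$ is a nonzero constant.

If $\lambda=\vt$, the degree is $N/2$, and the $w(p_\lambda)$ span the image of $\kappa$ over the fraction field. The module $V$ is a sum of odd-dimensional simple modules for the principal $\mathfrak{sl}_2$, and its degree zero part is $V[0]$. So $\dim eV=N$. In a summand of dimension $2j+1$, the image of $e$ has dimension $2j$ and degrees $1-j,\dots,j$, with sum $j$. Choose homogeneous $y_i\in V$ such that the $ey_i$ form a basis of $eV$. Then $\omega'=\kappa y_1\wedge\dots\wedge\kappa y_N$ also has degree $N/2$, and $\omega=f\omega'$ for a rational function $f$. As $\omega'$ is homogeneous and $\omega'(0)\ne0$, some coordinate of $\omega'$ is a nonzero constant. So $f$ is a nonzero polynomial of degree $0$, and $\omega(0)$ spans $\wedge^N(eV)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:env}(i)}
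By compatibility with products there are two cases to consider.

Suppose that $G$ has no adjoint factor. By Lemma \ref{l:roots}(1), some direct sum $V$ of minuscule modules is faithful for $\g$. Lemma \ref{l:span} gives $\bE(V)=V$ and $\bE(V^*)=V^*$. Hence $\fm=\g$ by \eqref{e:gamma}.

Now suppose that $G$ is simple, adjoint, and not of type $B_n$. Let $V=V_\vt\cong V^*$, so that $\bE(V)\supseteq eV$. By Lemma \ref{l:roots}(2), $\vt=\beta_1+\beta_2$ for positive short roots $\beta_i$. We will use twice that a weight vector killed by $e$ is killed by all simple root vectors, so is a multiple of $v^+$.

Let $y\in\ft$ be orthogonal to $\fm\cap\ft$. Since $\fm$ is graded, $y$ is orthogonal to $\fm$. By \eqref{e:gamma}, $y(eV)\subseteq(eV)^\perp=\Ker e$. The line $V[\beta_i]$ has positive degree, so it lies in $eV$, and it does not lie in $\Ker e$. Hence $\beta_i(y)=0$, and so $\vt(y)=0$. The argument for $\beta_i$ applies to every positive short root other than $\vt$. Thus $y=0$, which proves that $\ft\subseteq\fm$.

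It follows that $\bE(V)^\perp$ is a $\ft$-stable subspace of $\Ker e$, so it lies in $kv^+$. Therefore $\bE(V)$ contains all weight spaces except possibly $V[-\vt]$. Since $\pair{\beta_1}\vt=1$, we have $e_\vt V[-\beta_1]=V[\beta_2]$. Hence $\gamma(V[-\beta_1]\otimes V[-\beta_2])=\g[-\vt]$, and $e_{-\vt}\in\fm$. Then $\bE(V)$ also contains $e_{-\vt}^2v^+$, which spans $V[-\vt]$. So $\bE(V)=V$, and $\fm=\g$ by \eqref{e:gamma}.\qed

\subsection{Proof of Theorem \ref{t:env}(ii)}
Here $V=V_\vt$, $\Lambda=Q$ and $d(\vt)=n$. Put $u=\partial_\vt(v_\vt)=g\,u_1(t)$, an element of $V\otimes E^W$ whose coordinates have degree $1-n$.

Let $E'\subseteq E$ be the $S$-subalgebra generated by the coordinates of $x$ and $u$. It is spanned over $S$ by $W$-invariants, so it is stable under $W$ and under all Demazure operators. By \eqref{e:expand}, \eqref{e:K} and Proposition \ref{p:kirillov}, we have $v_\vt=\sum_ib^iK_i(x)u$ for suitable $K_i\in\cK_\vt$. So $E'$ contains the coordinates of $v_\vt$. Lemmas \ref{l:products} and \ref{l:tight} and induction on $\|\lambda\|$ show that it contains those of every $v_\lambda$. Hence $E'\supseteq A$ and $E'=E$. Thus $E^W$ is generated by the coordinates of $x$ and $u$, and $\Res^W_\circ X$ is a closed subvariety of $\g\times V$ of dimension $\dim G+n=2n^2+2n$.

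The function $(x^ju,x^ju)\in S^W$ has degree $2(j+1-n)$. It is therefore zero for $j<n-1$ and constant for $j=n-1$. The constant is nonzero, since $u_1(0)\ne0$ by Lemma \ref{l:span} and so $e^{n-1}u_1(0)$ spans $V[0]$. Rescale $u$ to make it $1$. Generically $u\in xV$, and $x^{\wedge n}$ spans $\wedge^{2n}(xV)$, so $u\wedge x^{\wedge n}=0$. Thus $\Res^W_\circ X\subseteq\cB_n$.

For equality, we show by induction that $\cB_n$ is irreducible of dimension $2n^2+2n$. The variety $\cB_1$ is a rank two vector bundle over the quadric $(u,u)=1$. For $n\ge2$, the vector $u$ lies in the $2n$-dimensional $G$-orbit of nonzero isotropic vectors. Fix $u$, complete it to a hyperbolic pair $u,u^*$ with orthogonal complement $V'$, and write
\[
x=x'+u'\wedge u^*+u\wedge y,\qquad x'\in\wedge^2V',\quad u'\in V',\quad y\in V'\oplus ku^*,
\]
where $(a\wedge b)v=(b,v)a-(a,v)b$. Modulo $ku$ we have $xu\equiv u'$, and $xv\equiv x'v-(u',v)u^*$ for $v\in V'$. Suppose that $(u',x'^iu')=0$ for all $i<j$. Then $x^{j+1}u\equiv x'^ju'$ modulo the span of $u,u',\dots,x'^{j-1}u'$, and hence $(u,x^{j+2}u)=-(u',x'^ju')$. Also, $u\wedge x^{\wedge n}=n\,u\wedge u'\wedge u^*\wedge x'^{\wedge(n-1)}$. Therefore $(x,u)\in\cB_n$ if and only if $(x',u')\in\cB_{n-1}$. The fiber of $\cB_n$ over $u$ is thus $\cB_{n-1}\times k^{2n}$, which completes the induction.

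Finally, take a nondegenerate subspace $V''\subset V$ of codimension two, a principal nilpotent $x\in\mathfrak{so}(V'')$, and a suitably scaled lowest weight vector $u\in V''$. Then $(x,u)\in\cB_n$, and its stabilizer contains $\SO_2$.\qed

\section{The Weil restriction}\label{S:res}

Let $Y=\Res^WX$, an affine scheme of finite type. A $\Gamma$-point $\sigma$ of $Y$ maps $A^W$ to $\Gamma$. So the moment map induces a morphism $Y\to\g$, and we again write $x\in\g\otimes\Gamma$ for the image of $\sigma$. Let $Y_\reg$ be the preimage of the regular locus $\g_\reg$, and let $Y_0$ be the scheme-theoretic fiber over $0$.

By \eqref{e:A0}, the restriction of $\sigma$ to $A_0$ commutes with Demazure operators, even when $\Gamma$ has torsion. So Lemma \ref{l:pairing} gives, for every $\Gamma$-point and up to nonzero constants,
\begin{equation}\label{e:key}
\partial_\lambda(\sigma v_\lambda\otimes\sigma v_{-\lambda})=\mathrm{id}\quad(\lambda\text{ minuscule}),\qquad\quad
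\partial_\vt(\sigma v_\vt\otimes\sigma v_{-\vt})=x .
\end{equation}

\subsection{The regular locus}
The next lemma is \cite[Proposition 4.4.1]{GG}, where it is deduced from Knop's theorem. We derive it from Theorem \ref{t:env} instead.

\begin{Lemma}\label{l:reg}
If $G$ has no direct factor $\SO_{2n+1}$, then $\iota$ is an isomorphism of $T^\psi$ onto $Y_\reg$.
\end{Lemma}

\begin{proof}
Over $\g_\reg$ the map $\widetilde\g\to\g$ is finite, so $T^*(G/U)\to\g$ is affine there. Hence $X$ and $T^*(G/U)$ agree over $\g_\reg$, as in \cite[\S4.2]{GG}. Let $f\in\cO(\g)$ be a nonzero function vanishing outside $\g_\reg$. The principal open set $X_f$ is smooth over $\ft$. By (GG2), $Y_f=\Res^W(X_f)$ is smooth over $\fc$, so by (GG1) it is a subscheme of $\Res^W_\circ X$. Thus $Y_\reg\subseteq\Res^W_\circ X$. By Theorem \ref{t:env}(i) the latter scheme is $T^\psi$, which lies over $\g_\reg$.
\end{proof}

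Let $\sigma$ be a $k$-point of $Y$ lying over $c\in\fc$. It is a homomorphism $A\to S_c$, where $S_c=S\otimes_{S^W}k$ is the ring of functions on the fiber of $\ft\to\fc$. Fix a point $t$ of this fiber.

\begin{Lemma}\label{l:crit}
If the weights $\mu$ with $(\sigma v_\mu)(t)\ne0$ span $\ft^*$, then $x$ is regular.
\end{Lemma}

\begin{proof}
Suppose that $x$ is not regular. By Kostant's differential criterion \cite{Ko2}, some nontrivial linear combination $P$ of the basic invariants has gradient $\nabla P(x)=0$. Apply \eqref{e:K} to $K=\nabla P$. It gives $\mu(\nabla P|_\ft)\cdot\sigma v_\mu=0$ in $V_\mu\otimes S_c$ for all $\mu$. By hypothesis, $\nabla P|_\ft$ then vanishes in the local ring of $S_c$ at $t$. So does the Jacobian of the basic invariants, which is a nonzero multiple of $\Delta$. By anti-invariance, $\Delta=0$ in $S_c$. This contradicts $\partial_{2\rho}(\Delta)=|W|$.
\end{proof}

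\begin{Lemma}\label{l:nonvanish}
We have $(\sigma v_\mu)(t)\ne0$ if $\mu$ is minuscule. The same holds if $R$ is irreducible and $\mu$ is a short root with $\mu(t)\ne0$.
\end{Lemma}

\begin{proof}
Replacing $(\mu,t)$ by a $W$-translate, we may assume that $\mu=\lambda$ is dominant. Put $\cR=S_c^{W_\lambda}$ and define
\[
\phi:\cR\to V_\lambda,\qquad\phi(a)=\partial_\lambda(a\,\sigma v_\lambda).
\]
If $\sigma v_\lambda$ vanishes at $t$, it is killed by the socle of the corresponding local factor of $\cR$. So it suffices to show that $\phi$ is injective on that factor.

If $\lambda$ is minuscule, $\phi$ is surjective by \eqref{e:key}. As $\dim\cR=\dim V_\lambda$, it is bijective.

If $\lambda=\vt$, then $\phi(\vt a)=x\phi(a)$, and the image of $\phi$ contains $xV_\vt$ by \eqref{e:key}. Let $\cR'\subseteq\cR$ and $V'\subseteq V_\vt$ be the sums of the generalized eigenspaces of $\vt$ and of $x$ with nonzero eigenvalues. Then $\phi(\cR')=V'$. The characteristic polynomial of $\vt$ on $\cR$ is $\prod_{\beta\in W\vt}(z-\beta(t))$, and that of $x$ on $V_\vt$ differs from it by a power of $z$. Hence $\dim\cR'=\dim V'$, and $\phi$ is injective on $\cR'$. Since $\vt(t)\ne0$, the local factor at $t$ lies in $\cR'$.
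\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res}(i)]
By Lemmas \ref{l:roots}(1), \ref{l:crit} and \ref{l:nonvanish}, the open subscheme $Y_\reg$ contains every $k$-point of $Y$. So $Y=Y_\reg$, and Lemma \ref{l:reg} applies.
\end{proof}

\subsection{Irregular points lie over zero}

\begin{Proposition}\label{p:dichotomy}
If $G$ is simple, adjoint, and not $\SO_{2n+1}$, then $Y=Y_\reg\sqcup Y_0$ as schemes.
\end{Proposition}

\begin{proof}
Put $V=V_\vt$ and $m=d(\vt)$. Then $m\ge2$ and $\deg\pi_\vt=2m-1$. By Proposition \ref{p:kirillov}, there are homogeneous $K_i\in\cK_\vt$ and $K^i\in\cK_{-\vt}$ lifting the dual bases $b_i$ and $b^i$ of $S^{W_\vt}$. For a $\Gamma$-point $\sigma$, put $u=\partial_\vt(\sigma v_\vt)$ and $u'=\partial_\vt(\sigma v_{-\vt})$. By \eqref{e:expand} and \eqref{e:K},
\[
\sigma v_\vt=\sum_ib^iK_i(x)u,\qquad\sigma v_{-\vt}=\sum_ib_iK^i(x)u' .
\]
Substituting into \eqref{e:key}, we obtain, up to a nonzero constant, an identity in $V\otimes V^*\otimes\Gamma$:
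\begin{equation}\label{e:x}
x=\sum_iK_i(x)u\otimes K^i(x)u',\qquad\deg K_i+\deg K^i=2m-1 .
\end{equation}
Take $\Gamma=\cO(Y)$, and let $I$ be the ideal of $Y_0$. Then \eqref{e:x} gives $I\subseteq I^{2m-1}\subseteq I^2$. A finitely generated idempotent ideal is generated by an idempotent, so $Y_0$ is an open and closed subscheme. It remains to show that, at a $k$-point with $x\ne0$, the element $x$ is regular.

If $x$ is not nilpotent, then $t\ne0$. By Lemma \ref{l:roots}(2), the short roots not vanishing at $t$ span $\ft^*$. So $x$ is regular by Lemmas \ref{l:crit} and \ref{l:nonvanish}.

Let $x\ne0$ be nilpotent. Choose a minimal Levi subalgebra $\fl$ containing $x$, and an $\mathfrak{sl}_2$-triple through $x$ in $[\fl,\fl]$ with semisimple element $h$. After conjugation, $\fl$ is a standard Levi subalgebra, with roots $R_\fl$, and $h\in\ft$ is dominant for $\fl$. The simple roots of $\fl$ take values in $\{0,1,2\}$ on $h$ \cite[\S3.5]{CM}.

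If $K$ is a homogeneous equivariant map, then $K(x)$ commutes with the center of $\fl$ and raises $h$-weights by $2\deg K$. Let $V'\subseteq V$ be a sum of weight spaces for the center of $\fl$ such that $x|_{V'}\ne0$, and let $\ell$ be the largest $h$-weight of $V'$. Project \eqref{e:x} to $V'\otimes V'^*$. The left side is nonzero of $h$-weight $2$. All weights on the right side are at least $2(2m-1)-2\ell$. Therefore
\begin{equation}\label{e:ell}
\ell\ge2m-2 .
\end{equation}

Suppose that $\fl\ne\g$. Take $V'=\bigoplus V[\beta]$, summed over the short roots $\beta\notin R_\fl$. These roots span $\ft^*$ by Lemma \ref{l:roots}(2). So $\fl$ acts faithfully on $V'$, and \eqref{e:ell} applies. We have $\ell=\beta(h)$ for some $\fl$-dominant short root $\beta\notin R_\fl$. As $2\check\rho_\fl-h$ is a nonnegative combination of the simple coroots of $\fl$,
\[
\ell\le\langle\beta,2\check\rho_\fl\rangle=\#\{\alpha\in R_\fl:\pair\beta\alpha=1\}.
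\]
The set $\{\alpha\in R:\pair\beta\alpha=1\}$ has $2m-2$ elements, and the involution $\alpha\mapsto-s_\beta\alpha$ preserves it. The roots $\alpha$ and $-s_\beta\alpha$ cannot both lie in $R_\fl$, since their sum is a nonzero multiple of $\beta$. Hence $\ell\le m-1$, which contradicts \eqref{e:ell}.

So $\fl=\g$, that is, $x$ is distinguished. Then the simple roots $\alpha_1,\dots,\alpha_r$ take values in $\{0,2\}$ on $h$, and the $h$-weight spaces $\g(0)$ and $\g(2)$ have the same dimension \cite[\S8.2]{CM}. Write $\vt=\sum n_j\alpha_j$, so that $n_j\ge1$ and $\sum n_j=m$. For $V'=V$ we have $\ell=\vt(h)$. If $x$ is not regular, \eqref{e:ell} shows that exactly one simple root $\alpha_i$ vanishes on $h$, and that $n_i=1$. Put $a=-\sum_{j\ne i}\langle\alpha_j,\check\alpha_i\rangle$. The roots of $\g(2)$ form the $\alpha_i$-strings through the other simple roots. So $\dim\g(2)=r-1+a$, while $\dim\g(0)=r+2$. Hence $a=3$, and $\langle\vt,\check\alpha_i\rangle\le2-a<0$. This contradicts the dominance of $\vt$.
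\end{proof}

\subsection{The fiber over zero}

\begin{Proposition}\label{p:zero}
For every simple group $G$ of adjoint type, there is a $G$-equivariant isomorphism of schemes $Y_0\cong V_\vt$.
\end{Proposition}

\begin{proof}
Here $\Lambda=Q$. For a $k$-algebra $\Gamma$, the $\Gamma$-points of $Y_0$ are the $W$-equivariant $C$-algebra homomorphisms $\sigma:\bA\to C\otimes\Gamma$.

Let $\sigma$ be such a point. The element $\sigma v_\mu$ is $W_\mu$-invariant, and it is killed by $S^{W_\mu}_+$ by Proposition \ref{p:kirillov}. So \eqref{e:socle} gives
\[
\sigma v_\mu=\pi_\mu u_\mu,\qquad u_\mu\in V_\mu\otimes\Gamma,\qquad u_{w\mu}=u_\mu .
\]
By Lemma \ref{l:roots}(3), $\sigma(v_\mu\otimes v_\nu)=0$ whenever $\mu,\nu\ne0$. Let $\lambda\notin\{0,\vt\}$ be dominant, and write $\lambda=\mu+\nu$ as in Lemma \ref{l:tight}. By Lemma \ref{l:products}, the coordinates of $\Delta_\lambda v_\lambda$ are $S$-linear combinations of those of the elements $v_{w\mu}\otimes v_{w\nu}$, $w\in W_\lambda$. Hence $\Delta u_\lambda=\pm\sigma(\Delta_\lambda v_\lambda)=0$. Since $\Delta\ne0$ in $C$, we get $u_\lambda=0$. Thus $\sigma$ is determined by $u_\vt$.

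Conversely, let $u\in V_\vt\otimes\Gamma$. By Proposition \ref{p:kirillov} and \eqref{e:socle}, there is a $W$-equivariant $C$-linear map $\sigma:\bA\to C\otimes\Gamma$ with
\[
\sigma(1)=1,\qquad\sigma v_\beta=\pi_\beta u\quad(\beta\in W\vt),\qquad\sigma v_\mu=0\quad(\mu\notin W\vt\cup\{0\}).
\]
We check that it is multiplicative. As $\bA_0=C$, it suffices to consider $\bA_\mu\times\bA_\nu$ with $\mu,\nu\ne0$. Lemma \ref{l:roots}(3) gives $\sigma(\bA_\mu)\sigma(\bA_\nu)=0$. If $\mu+\nu\notin W\vt\cup\{0\}$, then $\sigma(\bA_\mu\bA_\nu)=0$ by definition. Otherwise $(\mu,\nu)$ is not tight, by Lemma \ref{l:tight}, and $\bA_\mu\bA_\nu=0$ by Lemma \ref{l:products}.

So $\sigma\mapsto u_\vt$ is a bijection $Y_0(\Gamma)\to V_\vt\otimes\Gamma$. It is natural in $\Gamma$ and $G$-equivariant.
\end{proof}

\subsection{Completion of the proofs}
Theorem \ref{t:res}(ii) follows from Lemma \ref{l:reg} and Propositions \ref{p:dichotomy} and \ref{p:zero}.

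\begin{proof}[Proof of Corollary \ref{c:class}]
Clearly (a) implies (b), and (b) implies (c). Theorem \ref{t:res}(i) says that (d) implies (a). If $G$ is simple and adjoint, then $Y$ has a $G$-fixed point by Proposition \ref{p:zero}. Its irreducible component $\Res^W_\circ X$ has none, by Theorem \ref{t:env}. So $Y$ is reducible. By compatibility with products, (c) implies (d). For the last assertion, the simple groups that are both simply connected and adjoint are those of types $G_2$, $F_4$, $E_8$, and a component of one of these types always gives a direct factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:impl}]
Let $Z$ be an affine $W$-scheme over $\ft$, let $Z\to D$ be a $W$-invariant map to an affine scheme, and let $D'\to D$ be affine. Since $(S\otimes_{S^W}\Gamma)^W=\Gamma$, the description \eqref{e:points} gives $\Res^W(D'\times_DZ)=D'\times_D\Res^WZ$. Apply this to both sides of the equality $M\times_{M/G}M_\impl=M\times_\g X$. We obtain a $G$-equivariant isomorphism
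\[
M\times_{M/G}\Res^W(M_\impl)\cong M\times_\g Y,
\]
and hence $\Res^W(M_\impl)\cong(M\times_\g Y)/G$. Now use Theorem \ref{t:res}. As $T^\psi=G\times\Sigma$, we have $(M\times_\g T^\psi)/G=M_\psi$. In case (ii), we also have $M\times_\g Y_0=\mu_M^{-1}(0)\times V_\vt$.
\end{proof}

\end{document}
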